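\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\seq}{\subseteq}

\title[Productsets in stable sets]{A counting proof of the productset property for stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Conant, and Goldbring proved that a stable set of positive Banach density in an infinite amenable group contains a product $B\cdot C$ of two infinite sets. We prove this with one application of Ramsey's theorem and one counting inequality. The argument also shows that $B$ can be found inside any prescribed infinite set, and that $C$ can have almost the density of the original set. We then give short proofs of the variant for stability in a model, and of the same authors' results on distal groups.
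\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite discrete amenable group. A net $(F_\lambda)$ of nonempty finite subsets of $G$ is a \emph{F{\o}lner net} if $|gF_\lambda\triangle F_\lambda|/|F_\lambda|\to 0$ for every $g\in G$. The \emph{upper Banach density} of $A\seq G$ is
\[
\BD(A)=\sup_{(F_\lambda)}\,\limsup_\lambda\frac{|A\cap F_\lambda|}{|F_\lambda|},
\]
where $(F_\lambda)$ ranges over F{\o}lner nets (sequences suffice if $G$ is countable).

Our subject is the following result of Andrews, Conant, and Goldbring \cite[Theorem 2.6]{ACG}.

\begin{theorem}\label{thm:main}
Let $A$ be a definable set in a first-order expansion of an infinite discrete amenable group $G$. If the formula $x\cdot y\in A$ is stable and $\BD(A)>0$, then $B\cdot C\seq A$ for some infinite $B,C\seq G$.
\end{theorem}

For $G=\Z$, this is the stable case of \Erdos's sumset conjecture. The proof in \cite{ACG} first obtains infinite sequences with $b_ic_j\in A$ for all $i\leq j$, and then uses Ramsey's theorem to handle $i>j$. The sequences come from a lemma of Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg \cite{DGJLLM}, which rests on nonstandard analysis and ergodic theory. Conant \cite[Section 6]{Co} later approached the theorem through generic sets and weakly almost periodic flows, and Martin-Pizarro and Palac\'in \cite[Corollary 3.5]{MPP} proved it using wide types. For countable groups, Moreira, Richter, and Robertson \cite{MRR} removed the stability assumption. Shorter proofs of their theorem for the integers are due to Host \cite{Ho} and to Kra, Moreira, Richter, and Robertson \cite{KMRR}; see also \cite{MPP2} for a model-theoretic approach to infinite sumsets. The quickest route to Theorem \ref{thm:main} that we can assemble from known results is to follow \cite{ACG}, but to obtain the sequences from Bergelson's intersectivity lemma \cite{Be} or from iterated Poincar\'e recurrence.

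In Section \ref{sec:stable}, we show that these sequences are not needed. We apply Ramsey's theorem first, to an arbitrary sequence of distinct elements of $G$, and cut a tail of the resulting subsequence into finitely many infinite pieces in an arbitrary way. A count then shows that one of the pieces can serve as $B$. There is no recurrence or intersectivity lemma, and no recursive construction of $B$ and $C$. Density enters only when a single inequality is averaged. We do use Ramsey's theorem for $k$-element sets, where \cite{ACG} needs it only for pairs. The conclusion is also stronger, since $\BD(C)$ can be taken arbitrarily close to $\BD(A)$.

The other two sections are supplements. The argument in \cite{ACG} works under an assumption weaker than stability of the formula, namely that $G$ itself contains no infinite witness to the order property. In Section \ref{sec:model}, we recover this variant by writing out the recurrence argument mentioned above. In Section \ref{sec:distal}, we reprove the results of \cite{ACG} on distal groups, with the pigeonhole principle in place of distal regularity. We do not revisit the characterizations by coheirs in \cite[Section 3]{ACG}.

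\section{Productsets in stable sets of positive density}\label{sec:stable}

Throughout the paper, $G$ is an infinite group.

\begin{definition}$~$
\begin{enumerate}
\item Given $k\geq 1$, a set $A\seq G$ is \emph{$k$-stable} if there are no $b_1,\ldots,b_k,c_1,\ldots,c_k\in G$ such that $b_ic_j\in A$ if and only if $i\leq j$.
\item An \emph{invariant measure} on $G$ is a finitely additive probability measure $\mu$ on the subsets of $G$ such that $\mu(gX)=\mu(X)$ for all $g\in G$ and $X\seq G$.
\end{enumerate}
\end{definition}

The formula $x\cdot y\in A$ is stable precisely when $A$ is $k$-stable for some $k$. An invariant measure gives the same mass to infinitely many singletons, and so it vanishes on finite sets. We pass from density to measure in the usual way.

\begin{fact}\label{fact:measure}
If $G$ is amenable and $\BD(A)>\alpha$, then there is an invariant measure $\mu$ such that $\mu(A)>\alpha$ and $\mu(X)\leq\BD(X)$ for all $X\seq G$.
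\end{fact}
\begin{proof}
Take a F{\o}lner net along which $|A\cap F_\lambda|/|F_\lambda|$ has a limit greater than $\alpha$. Let $\mu(X)$ be the limit of $|X\cap F_\lambda|/|F_\lambda|$ along a fixed ultrafilter containing the tails of the index set. Invariance follows from the F{\o}lner condition.
\end{proof}

The only theorem we quote in this section is Ramsey's \cite{Ra}: if the $k$-element subsets of $\omega$ are colored with finitely many colors, then there is an infinite set all of whose $k$-element subsets have the same color.

\begin{proposition}\label{prop:count}
Let $\mu$ be an invariant measure on $G$, let $A\seq G$ be $k$-stable, and let $S\seq G$ be infinite. For any $m\geq 1$, there are an infinite set $B\seq S$ and a set $C\seq G$ such that $B\cdot C\seq A$ and $\mu(C)\geq\mu(A)-k/m$.
\end{proposition}
\begin{proof}
Fix distinct $g_0,g_1,\ldots\in S$. Given $i_1<\dots<i_k$, by $k$-stability there is some $j\in\{1,\ldots,k\}$ such that no $c\in G$ satisfies $\{s:g_{i_s}c\in A\}=\{1,\ldots,j\}$. By Ramsey's theorem, after passing to a subsequence we may assume that the same $j$ works for all $i_1<\dots<i_k$. Hence, for every $c\in G$,
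\begin{equation}\tag{$*$}\label{eq:star}
\text{if $g_ic\in A$ for $k$ indices $i<m$, then $g_ic\notin A$ for fewer than $k$ indices $i\geq m$.}
\end{equation}
(Otherwise, $j$ indices of the first kind and $k-j$ of the second would give the forbidden pattern.)

Partition $\{g_i:i\geq m\}$ into infinite sets $B_1,\ldots,B_m$, and let $C_r=\{c\in G:B_rc\seq A\}$. For every $c\in G$, we have
\[
|\{i<m:c\in g_i^{-1}A\}|+|\{r:c\notin C_r\}|\leq m+k.
\]
Indeed, both terms are at most $m$ and, as the sets $B_r$ are disjoint, \eqref{eq:star} shows that one of them is less than $k$. Integrating with respect to $\mu$ gives
\[
m\,\mu(A)+\sum_{r=1}^m\bigl(1-\mu(C_r)\bigr)\leq m+k.
\]
So $\mu(C_r)\geq\mu(A)-k/m$ for some $r$, and we take $B=B_r$ and $C=C_r$.
\end{proof}

Theorem \ref{thm:main} is the case $S=G$ and $\alpha=0$ of the next statement.

\begin{theorem}\label{thm:strong}
Suppose $G$ is amenable, $A\seq G$ is $k$-stable for some $k$, and $\BD(A)>\alpha\geq 0$. For any infinite $S\seq G$, there are infinite sets $B\seq S$ and $C\seq G$ such that $B\cdot C\seq A$ and $\BD(C)>\alpha$.
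\end{theorem}
\begin{proof}
Take $\mu$ from Fact \ref{fact:measure}, and apply Proposition \ref{prop:count} with $m>k/(\mu(A)-\alpha)$. Then $\BD(C)\geq\mu(C)>\alpha$. Since $\mu(C)>0$, the set $C$ is infinite.
\end{proof}

\begin{remark}
Statement \eqref{eq:star} is a form of Shelah's observation that an instance of a stable formula is constant on an indiscernible sequence, up to boundedly many exceptions (see \cite[Section II.2]{Sh}). Counting how many of $m$ translates of $A$ contain a given point is the standard way to find $B\cdot C\seq A$ with $B$ \emph{finite}. Our contribution is to link the two by partitioning the tail.
\end{remark}

\begin{remark}
Theorem \ref{thm:strong} fails without stability. Host \cite[Proposition 2]{Ho} constructed a subset of $\N$ of positive Banach density that contains no sum of an infinite set and a set of positive Banach density.
\end{remark}

\section{The $1$-sided property and stability in a model}\label{sec:model}

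Following \cite{ACG}, we say that $A\seq G$ has the \emph{$1$-sided productset property} if there are injective sequences $(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ in $G$ with $b_ic_j\in A$ whenever $i\leq j$. In \cite[Proposition 2.3]{ACG}, this property is proved for subsets of $\Z$ of positive Banach density by a nonstandard argument of Jin, and \cite[Question 2.4]{ACG} asks whether that argument extends to all amenable groups. We record a different argument which does. The idea is classical: it is the iterated recurrence that Nathanson \cite{Na}, using a result of Kazhdan, applied to sumsets in the integers.

\begin{proposition}\label{prop:1side}
Let $\mu$ be an invariant measure on $G$, and suppose $\mu(A)>0$. Then $A$ has the $1$-sided productset property, with witnesses satisfying $\mu\bigl(\bigcap_{i\leq n}b_i^{-1}A\bigr)>0$ for all $n$.
\end{proposition}
\begin{proof}
We first show that if $\mu(X)>0$, then $R(X):=\{g\in G:\mu(X\cap g^{-1}X)>0\}$ is infinite. If the translates $tX$, for $t\in T$, have pairwise null intersections, then $|T|\leq 1/\mu(X)$. Fix a maximal such $T\seq G$. For every $g\in G$, there is $t\in T$ with $\mu(gX\cap tX)>0$, and then $t^{-1}g\in R(X)$. Thus $G=T\cdot R(X)$, and so $R(X)$ is infinite.

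Now let $X_0=A$. Given $X_n$ of positive measure, choose $b_n\in R(X_n)\setminus\{b_i:i<n\}$ and let $X_{n+1}=X_n\cap b_n^{-1}X_n$. This set has positive measure, so we can choose $c_n\in X_{n+1}\setminus\{c_i:i<n\}$. Both claims follow from $X_{n+1}\seq\bigcap_{i\leq n}b_i^{-1}A$.
\end{proof}

The remaining step is the Ramsey argument of \cite[Proposition 2.5]{ACG}, which we include for completeness.

\begin{corollary}
Suppose $G$ is amenable and $\BD(A)>0$. Assume there are no sequences $(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ in $G$ such that $b_ic_j\in A$ if and only if $i\leq j$. Then $B\cdot C\seq A$ for some infinite $B,C\seq G$.
\end{corollary}
\begin{proof}
Take the sequences given by Fact \ref{fact:measure} and Proposition \ref{prop:1side}. By Ramsey's theorem, there is an infinite $I\seq\omega$ such that the truth value of $b_ic_j\in A$ is the same for all $i>j$ in $I$. By assumption, this value cannot be ``false''. So we may take $B=\{b_i:i\in I\}$ and $C=\{c_j:j\in I\}$.
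\end{proof}

\section{Definable productsets in distal groups}\label{sec:distal}

For distal expansions of groups, \cite[Theorem 4.6 and Corollary 4.8]{ACG} provide productsets with definable factors (see also Chernikov, Galvin, and Starchenko \cite[Theorem 5.11]{CGS}). The proof there applies a regularity theorem of Chernikov and Starchenko \cite{ChSt} to ultralimits of counting measures. We need only the starting point of \cite{ChSt}, namely the existence of \emph{strong honest definitions}, which characterizes distality by a theorem of Chernikov and Simon. Formulae in this section may have parameters.

\begin{fact}\textnormal{\cite[Theorem 21]{ChSi}}\label{fact:SHD}
Let $M$ be a distal structure and let $\varphi(x,y)$ be a formula. There is a formula $\theta(y,x_1,\ldots,x_\ell)$ such that, for any finite $B\seq M$ with $|B|\geq 2$ and any $c\in M$, there is $\bar b\in B^\ell$ for which $c\in\theta(M,\bar b)$ and
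\[
M\models\varphi(b,c')\leftrightarrow\varphi(b,c)\quad\text{for all $b\in B$ and $c'\in\theta(M,\bar b)$.}
\]
\end{fact}

(To reduce to the parameter-free statement, append the parameters of $\varphi$ to each element of $B$.)

\begin{theorem}
Let $A$ be a definable set in a distal expansion of $G$. There are uniformly definable families $(B_{\bar b})_{\bar b\in G^\ell}$ and $(C_{\bar b})_{\bar b\in G^\ell}$ of subsets of $G$, with $B_{\bar b}\cdot C_{\bar b}\seq A$ for all $\bar b$, such that the following hold for every $n\geq 2$.
\begin{enumerate}[$(a)$]
\item If $A$ contains a product $B\cdot C$ with $|B|=n$ and $|C|\geq n^{\ell+1}$, then $|B_{\bar b}|,|C_{\bar b}|\geq n$ for some $\bar b$.
\item If $G$ is amenable and $\BD(A)>0$, then $|B_{\bar b}|\geq n$ and $\BD(C_{\bar b})>0$ for some $\bar b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Fact \ref{fact:SHD} to $x\cdot y\in A$, and set
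\[
C_{\bar b}=\theta(G,\bar b)\qquad\text{and}\qquad B_{\bar b}=\{g\in G:gC_{\bar b}\seq A\}.
\]
Suppose $B\cdot C\seq A$ and $|B|=n$. By the choice of $\theta$, each $c\in C$ lies in some $C_{\bar b}$ with $\bar b\in B^\ell$ and $B\seq B_{\bar b}$. So $C$ is covered by at most $n^\ell$ sets $C_{\bar b}$ for which $|B_{\bar b}|\geq n$.

Part $(a)$. One of these sets has at least $|C|/n^\ell\geq n$ elements.

Part $(b)$. By Fact \ref{fact:measure} and Proposition \ref{prop:1side}, we may take $B=\{b_i:i<n\}$ and $C=\bigcap_{i<n}b_i^{-1}A$, with $\mu(C)>0$. Then one of the covering sets has positive measure, and hence positive Banach density.
\end{proof}

If the structure eliminates $\exists^\infty$ and $n$ is large enough, then every member of the two families with at least $n$ elements is infinite. In that case both parts give infinite definable factors. This recovers \cite[Theorem 4.6 and Corollary 4.8]{ACG}, and part $(b)$ adds that one factor has positive Banach density.

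\end{document}
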